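\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dir}{\operatorname{dir}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[An elementary proof for horizontal and $SL(2)$ lines]{An elementary proof of the Kakeya theorem for horizontal and $SL(2)$ lines}
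\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that Kakeya sets of $SL(2)$ lines in $\R^3$ have Hausdorff dimension $3$. This theorem is due to F\"assler and Orponen, and to Katz, Wu, and Zahl. We also recover the more general formula of F\"assler and Orponen for the dimension of an arbitrary union of horizontal lines, or segments, in the first Heisenberg group.

The argument needs no Fourier analysis, no projection theorem, and no circular maximal estimate. Its main step is an entropy count for paths made of three horizontal segments.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note contains an elementary solution of the Kakeya problem for the following family of lines, which comes from \cite{KZ,WZ1}.

\begin{definition}[$\cL_{SL(2)}$] A line $L\subset\R^3$ belongs to $\cL_{SL(2)}$ if
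\[ L=(u_1,u_2,0)+\spa(v_1,v_2,1)\quad\text{with}\quad u_1v_2-u_2v_1=1, \]
or if $L$ passes through the origin and lies in the $xy$-plane.
\end{definition}

For a line family $\cL$, let $\cup\cL$ be its union, and let $\dir(\cL)\subset S^2$ be the set of unit vectors parallel to a line of $\cL$. Hausdorff measure and dimension are always Euclidean, and the line families need not be measurable.

\begin{thm}\label{t:SL} If $\cL\subset\cL_{SL(2)}$ and $\mathcal{H}^2(\dir(\cL))>0$, then $\Hd(\cup\cL)=3$. \end{thm}

\begin{remark} Theorem \ref{t:SL} was conjectured by Wang and Zahl \cite{WZ1}. F\"assler and Orponen \cite{FO} derived it from the restricted projection theorem of Gan, Guo, Guth, Harris, Maldague, and Wang \cite{GGGHMW}, which rests on the high-low method and on decoupling for the cone \cite{BD}. The independent proof of Katz, Wu, and Zahl \cite{KWZ} combines an induction on scales with the variant of Wolff's circular maximal theorem in \cite{PYZ}. Harris \cite{Ha} found a third proof, through a Fourier analytic $L^{4/3}$ bound for restricted projections. The unrestricted Kakeya problem in $\R^3$ has since been solved, by a far longer argument \cite{WZ2,GWZ}.

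None of these results is used below. The tools we take for granted are Frostman's lemma, the inequalities of H\"older and Jensen, and the basic properties of Shannon entropy and of the Kor\'anyi metric.
\end{remark}

As in \cite{FO}, we work in the Heisenberg group $\He=(\R^3,\ast)$, where
\[ (x,y,t)\ast(x',y',t')=\big(x+x',\,y+y',\,t+t'+\tfrac12(xy'-x'y)\big). \]
A \emph{horizontal line} is a left translate of a line through the origin in the $xy$-plane. The horizontal lines which are not parallel to the $xt$-plane are exactly the lines
\[ \ell_w:=\gamma_w(\R),\qquad \gamma_w(y):=\big(ay+b,\,y,\,\tfrac b2y+c\big),\qquad w=(a,b,c)\in\R^3. \]
We call $a(w):=a$ the \emph{slope} of $w$. It describes the motion along $\ell_w$:
\begin{equation}\label{e:flow} \gamma_w(y+s)=\gamma_w(y)\ast(as,s,0). \end{equation}

Theorem \ref{t:SL} will follow from the general result of \cite{FO}, which we prove in its version for segments.

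\begin{thm}\label{t:main} Let $P\subset\R^3$ be non-empty. For each $w\in P$, let $I_w$ be either $\ell_w$ or a segment of positive length on $\ell_w$. Then
\[ \Hd\Big(\bigcup_{w\in P}I_w\Big)=\min\{\Hd P+1,3\}. \]
\end{thm}

\begin{cor}\label{c:hor} Every family $\cL$ of horizontal lines with $\mathcal{H}^2(\dir(\cL))>0$ satisfies $\Hd(\cup\cL)=3$. \end{cor}

The proofs of Theorem \ref{t:SL} and Corollary \ref{c:hor} apply without change to segments.

\subsection{Estimates for tubes}

Fix $R\ge1$ and a compact interval $J\subset\R$ of positive length. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $R$, $J$, and any parameters shown as subscripts. We write $|\cdot|$ for Lebesgue measure, $\|\mu\|$ for the total mass of a measure, and $B(w,r)$ for a closed Euclidean ball. The scale $\delta\in(0,1]$ is always dyadic.

For a finite Borel measure $\mu$ on the parameter space $\R^3$, set
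\begin{align*}
T_w^\delta&:=\{\gamma_w(y)+(u,0,v):y\in J,\ |u|\le\delta,\ |v|\le\delta\},\\
F_\mu^\delta(z)&:=\delta^{-2}\mu(\{w:z\in T_w^\delta\}),\qquad z\in\R^3.
\end{align*}
Throughout the note, $q:=12/11$. Any exponent larger than $1$ would be enough for Theorem \ref{t:main}.

\begin{proposition}\label{p:lin} Let $0<\alpha\le2$, and let $\mu$ be a Borel measure on $[-R,R]^3$ with $\mu(B(w,r))\le r^\alpha$ for all $w\in\R^3$ and $r>0$. Then
\[ \|F_\mu^\delta\|_{L^q}\lesssim_\epsilon\delta^{-\epsilon-(2-\alpha)/12},\qquad\epsilon>0. \]
\end{proposition}

Estimates of this type are known with the better exponent $4/3$, see \cite{Ha}; our contribution is the proof. It passes through a bilinear estimate which has no non-concentration hypothesis.

\begin{proposition}\label{p:bil} Let $\mu_1,\mu_2$ be finite Borel measures on $[-R,R]^3$ such that $|a(w_1)-a(w_2)|\ge1$ for all $w_1\in\spt\mu_1$ and $w_2\in\spt\mu_2$. Then
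\[ \int(F_{\mu_1}^\delta F_{\mu_2}^\delta)^{q/2}\lesssim_\epsilon\delta^{-\epsilon}(\|\mu_1\|\|\mu_2\|)^{q/2},\qquad\epsilon>0. \]
\end{proposition}

\subsection{Ingredients of the proof}

Suppose that through every point of a set $E$ there pass two horizontal lines inside $E$, with slopes close to two distinct numbers $a_1$ and $a_2$. Walk a distance at most $r$ along a line of the first kind, then along one of the second kind, and then along one of the first kind again. Since $\He$ is not commutative, the endpoints spread over a Heisenberg ball of radius about $r$. If the slopes are known up to $K^{-2}$, this spreading can be seen at resolution $r/K$. The same accuracy works for every $r$, so the cost of fixing the slopes is paid only once, and $E$ is large at all the scales $K^{-j}$. Entropy makes this argument work when the lines lie only partly in $E$. This gives Proposition \ref{p:bil}. Lines with nearby slopes are then handled by an affine rescaling.

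Several of these ideas are borrowed. Fixing the directions and iterating a Loomis--Whitney type bound over scales is the scheme of Guth's short proof of the multilinear Kakeya inequality \cite{Gu}. Counting alternating paths goes back to Christ's method of refinements \cite{Ch}, and our count is a relative of the Loomis--Whitney inequality in $\He$, for which see \cite{FOP}. Summing entropy over scales is in the spirit of Hochman and Shmerkin \cite{HS}. The passage from bilinear to linear estimates follows Tao, Vargas, and Vega \cite{TVV}. The coordinates, the change of variables in Section \ref{s:SL}, and the reduction to Borel sets in Section \ref{s:hor} are those of \cite{FO}; see also Liu \cite{Li}.

Transversal horizontal lines have also been exploited before. In \cite{KWZ}, they are used with C\'ordoba's argument to fill out Kor\'anyi neighbourhoods of lines, before the circular maximal estimate is applied. A qualitative relative of Proposition \ref{p:bil} underlies \cite{DMMPR}, where measures that decompose along enough horizontal directions are shown, by PDE methods, to be absolutely continuous. Galanos \cite{Ga} proves a different bilinear inequality, for Kor\'anyi tubes and under a broadness hypothesis, using tangency bounds of Wolff type.

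\section{Proofs concerning $SL(2)$ lines}\label{s:SL}

We first check that Theorem \ref{t:main} implies the two statements about directions.

\begin{proof}[Proof of Theorem \ref{t:SL} and Corollary \ref{c:hor}] Let $\cL$ be as in Theorem \ref{t:SL}. Discard the lines parallel to the $xy$-plane or to the $xt$-plane; their directions lie on two great circles. Each remaining line is $L=(u_1,u_2,0)+\spa(v_1,v_2,1)$ with $u_1v_2-u_2v_1=1$ and $v_2\ne0$. Put
\[ w=(a,b,c):=\Big(\frac{v_1}{v_2},\frac1{v_2},-\frac{u_2}{2v_2}\Big). \]
Then $\gamma_w(u_2+sv_2)=(u_1+sv_1,u_2+sv_2,s/2)$, so the linear isomorphism $(x,y,t)\mapsto(x,y,t/2)$ takes $L$ to $\ell_w$. Let $P$ be the set of parameters obtained in this way.

Since $L$ is parallel to $(a,1,b)$, the set $\dir(\cL)$ is covered by the images of $P$ under the two smooth maps $w\mapsto\pm(a,1,b)/|(a,1,b)|$. Hence $\Hd P\ge2$, and Theorem \ref{t:main} gives $\Hd(\cup\cL)=3$.

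For Corollary \ref{c:hor}, discard the lines parallel to the $xt$-plane. The others have the form $\ell_w$, with direction $(a,1,b/2)$, and we conclude in the same way.
\end{proof}

\section{Proofs concerning horizontal lines}\label{s:hor}

Here we derive Theorem \ref{t:main} from Proposition \ref{p:lin}, and Proposition \ref{p:lin} from Proposition \ref{p:bil}. Both reductions are of a standard kind. We use Frostman's lemma \cite[Theorem 8.8]{Ma}: if $P'\subset\R^3$ is Borel and $\Hd P'>\alpha>0$, then a compact subset of $P'$ supports a non-zero measure $\mu$ with $\mu(B(w,r))\le r^\alpha$ for all $w$ and $r$.

\begin{proof}[Proof of Theorem \ref{t:main}] Let $U:=\bigcup_{w\in P}I_w$. This set lies in a smooth image of $P\times\R$, so $\Hd U\le\min\{\Hd P+1,3\}$. Also $\Hd U\ge1$. It remains to show that $\Hd U\ge1+\alpha$ whenever $0<\alpha<\min\{\Hd P,2\}$.

Choose a countable intersection of open sets $V\supset U$ with $\Hd V=\Hd U$. The sets
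\[ P_{R,J}:=\{w\in[-R,R]^3:\gamma_w(J)\subset V\} \]
are Borel, because $\{w:\gamma_w(J)\subset O\}$ is open when $O$ is open and $J$ is compact. They cover $P$ as $R$ ranges over the positive integers and $J$ over the non-degenerate compact intervals with rational endpoints. So one of them has dimension larger than $\alpha$. Let $\mu$ be a measure on this set given by Frostman's lemma. Let $\sigma$ be the image of $\mu\times dy|_J$ under $(w,y)\mapsto\gamma_w(y)$, so that $\sigma(V)=\|\mu\||J|>0$.

Suppose that $\Hd V<\beta<1+\alpha$. For any $\delta_0\in(0,1)$, we can then cover $V$ by sets $E_\delta$, indexed by dyadic $\delta\le\delta_0$, where $E_\delta$ is a union of at most $\delta^{-\beta}$ cubes of side $\delta$. Let $E_\delta'$ be the $2\delta$-neighbourhood of $E_\delta$. If $y\in J$ and $\gamma_w(y)\in E_\delta$, the slice of $T_w^\delta$ at $y$ is a square of area $4\delta^2$ inside $E_\delta'$. Therefore Fubini's theorem, H\"older's inequality and Proposition \ref{p:lin} give
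\[ \sigma(E_\delta)\le\int_{E_\delta'}F_\mu^\delta\le|E_\delta'|^{1/12}\|F_\mu^\delta\|_{L^q}\lesssim_\epsilon\delta^{(1+\alpha-\beta)/12-\epsilon}. \]
Take $\epsilon=(1+\alpha-\beta)/24$, sum over $\delta\le\delta_0$, and let $\delta_0\to0$. We obtain $\sigma(V)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lin}] If $T_w^\delta$ meets $T_{w'}^\delta$, then for some $y\in J$,
\[ |(a-a')y+b-b'|\le2\delta\quad\text{and}\quad|\tfrac12(b-b')y+c-c'|\le2\delta. \]
Thus $|w-w'|\lesssim|a-a'|+\delta$. If $|a-a'|<3\delta$, put $r:=\delta$. Otherwise, let $r\ge\delta$ be the dyadic number with $3r\le|a-a'|<6r$. The dyadic cubes $Q\ni w$ and $Q'\ni w'$ of side $r$ have the following properties, with $C=O(1)$:
\begin{itemize}
\item[(i)] $\operatorname{dist}(Q,Q')\le Cr$;
\item[(ii)] if $r>\delta$, every slope in $Q$ differs from every slope in $Q'$ by at least $r$.
\end{itemize}
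Let $\mathcal{P}_r$ be the set of pairs of dyadic $r$-cubes satisfying (i) and (ii), and write $F_Q:=F^\delta_{\mu|_Q}$. We have shown that
\begin{equation}\label{e:whitney} (F_\mu^\delta)^2\le\sum_{\substack{\delta\le r\le R\\ r\text{ dyadic}}}\ \sum_{(Q,Q')\in\mathcal{P}_r}F_QF_{Q'}. \end{equation}

We claim that every $(Q,Q')\in\mathcal{P}_r$ satisfies
\begin{equation}\label{e:pair} \int(F_QF_{Q'})^{q/2}\lesssim_\epsilon\delta^{-\epsilon}r^{2-2q}(\mu(Q)\mu(Q'))^{q/2}. \end{equation}
For $r=\delta$, this holds because $F_Q\le\delta^{-2}\mu(Q)$, and $F_Q$ vanishes outside a set of measure $O(\delta^2)$.

For $r>\delta$, fix $w_0\in Q$, and let $\nu,\nu'$ be the images of $\mu|_Q,\mu|_{Q'}$ under $w\mapsto(w-w_0)/r$. By (i) and (ii), they satisfy the hypotheses of Proposition \ref{p:bil}, with a constant $O(1)$ in place of $R$. The affine map
\[ A(x,y,t):=\gamma_{w_0}(y)+(rx,0,rt) \]
has Jacobian $r^2$ and takes $T_w^{\delta/r}$ onto $T^\delta_{w_0+rw}$. Hence $F_Q\circ A=r^{-2}F_\nu^{\delta/r}$ and $F_{Q'}\circ A=r^{-2}F_{\nu'}^{\delta/r}$. Now \eqref{e:pair} follows from Proposition \ref{p:bil} at scale $\delta/r$.

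By (i), each cube belongs to $O(1)$ pairs in $\mathcal{P}_r$, so
\[ \sum_{(Q,Q')\in\mathcal{P}_r}(\mu(Q)\mu(Q'))^{q/2}\lesssim\sum_Q\mu(Q)^q\lesssim r^{\alpha(q-1)}. \]
The function $s\mapsto s^{q/2}$ is subadditive, so \eqref{e:whitney} and \eqref{e:pair} yield
\[ \int(F_\mu^\delta)^q\lesssim_\epsilon\delta^{-\epsilon}\sum_r r^{-(2-\alpha)(q-1)}\lesssim\delta^{-\epsilon-(2-\alpha)(q-1)}\log(2/\delta). \]
This is the required bound, as $(q-1)/q=1/12$ and $\epsilon$ is arbitrary.
\end{proof}

\section{Proofs concerning transversal lines}

It remains to prove Proposition \ref{p:bil}. We begin with some notation.

The Kor\'anyi metric is $d(z,z'):=\|z^{-1}\ast z'\|_\He$, where $\|(x,y,t)\|_\He:=((x^2+y^2)^2+16t^2)^{1/4}$. It is left invariant, and the automorphism $\Delta_r(x,y,t):=(rx,ry,r^2t)$ multiplies it by $r$. In particular, a $d$-ball of radius $r$ has measure $\sim r^4$. If $z=(x,y,t)$ satisfies $|z|\lesssim1$, and $d(z,z')\le r$, the group law shows that
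\begin{equation}\label{e:metric} |x-x'|+|y-y'|\le2r\quad\text{and}\quad|t-t'|\lesssim r^2+|x-x'|+|y-y'|. \end{equation}

Let $K\ge2$ be an integer. For each $j\ge0$, partition $\R^3$ into the Voronoi cells of a maximal $K^{-j}$-separated set in the metric $d$, breaking ties by an enumeration of that set. We call these \emph{$j$-cells}, and write $Q_j(z)$ for the one containing $z$. A $j$-cell has $d$-diameter at most $2K^{-j}$ and measure $\sim K^{-4j}$. Consequently, a set of $d$-diameter $O(K^{-j})$ meets $O(1)$ of the $j$-cells. For $y\in\R$, let $[y]_j$ be the interval $[mK^{-j},(m+1)K^{-j})$, $m\in\Z$, containing $y$.

We write $H(X\mid Y)$ for the conditional Shannon entropy of a random variable $X$ with finitely many values; $Y$ may be any random vector. We use the chain rule, the fact that conditioning does not increase entropy, and the bound $H(X\mid Y)\le\E\log M(Y)$, valid if $X$ has at most $M(Y)$ possible values once $Y$ is known.

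The next lemma says that a random point which is well spread along each of two transversal horizontal lines is well spread in $\He$. Its constants do not depend on $K$ or $N$.

\begin{lemma}\label{l:ent} Let $a_1,a_2\in[-R,R]$ with $|a_1-a_2|\ge1$. Let $p=(x,y,t)$, $w_1$ and $w_2$ be random vectors in $\R^3$ such that, almost surely,
\[ |p|\le R,\qquad p\in\ell_{w_1}\cap\ell_{w_2},\qquad|a(w_i)-a_i|\le RK^{-2}\quad(i=1,2). \]
Put $e_i(m):=m\log K-H([y]_m\mid w_i)$ and $e:=e_1+e_2$. Then, for all $N\ge1$,
\[ H(Q_N(p))\ge4N\log K-3e(N)-3e(N+1)-O(N). \]
\end{lemma}

\begin{proof} Write $h(j):=H(Q_j(p))$. We will prove that
\begin{equation}\label{e:step} h(j+1)-h(j)\ge4\log K-3\big(e(j+2)-e(j)\big)-O(1),\qquad j\ge0. \end{equation}
The lemma follows by summing over $0\le j<N$, since $h(0)\ge0$ and $e(1)\ge e(0)\ge-O(1)$. Fix $j$, and put
\[ D_i:=e_i(j+2)-e_i(j)=2\log K-H([y]_{j+2}\mid w_i,[y]_j)\ge0. \]

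\emph{Step 1: a random path.} Let $(i_1,i_2,i_3):=(1,2,1)$. We construct random points $p_0,\dots,p_3$, whose second coordinates we denote by $y_0,\dots,y_3$. Let $p_0$ have the law of $p$. For $k=1,2,3$, do the following, with fresh randomness at each draw:
\begin{itemize}
\item draw $v_k$ from the conditional law of $w_{i_k}$ given $p=p_{k-1}$;
\item draw $y_k$ from the conditional law of $y$ given $w_{i_k}=v_k$ and $[y]_j=[y_{k-1}]_j$;
\item set $p_k:=\gamma_{v_k}(y_k)$.
\end{itemize}
By induction, both $(p_{k-1},v_k)$ and $(p_k,v_k)$ have the law of $(p,w_{i_k})$. In particular, $p_{k-1}$ and $p_k$ lie on $\ell_{v_k}$, and $p_3$ has the law of $p$. Record the three steps by
\[ s_k:=K^j(y_k-y_{k-1})\in(-1,1),\qquad n_k:=\lfloor K^2s_k\rfloor,\qquad n:=(n_1,n_2,n_3). \]
Let $\mathcal{F}_k$ denote everything drawn before $y_k$. Given $\mathcal{F}_k$, the integer $n_k$ determines $[y_k]_{j+2}$ up to two possibilities. Hence
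\[ H(n_k\mid\mathcal{F}_k)\ge H([y_k]_{j+2}\mid\mathcal{F}_k)-\log2=2\log K-D_{i_k}-\log2. \]
Since $\mathcal{F}_k$ determines $p_0,n_1,\dots,n_{k-1}$, we obtain
\begin{align}
H(n\mid p_0)&\ge6\log K-2D_1-D_2-O(1),\label{e:many}\\
H(n_2)&\ge2\log K-D_2-O(1).\notag
\end{align}
The second bound prevents the middle step from being too short. Indeed, Jensen's inequality gives
\[ H(n_2)-\tfrac12\E\log(1+|n_2|)\le\log\sum_{|m|\le K^2}(1+|m|)^{-1/2}\le\log K+O(1), \]
and therefore
\begin{equation}\label{e:middle} \E\log\frac{K^2}{1+|n_2|}\le2D_2+O(1). \end{equation}

\emph{Step 2: few paths end in a given cell.} For $s\in\R^3$, define
\begin{align*}
\Phi(s)&:=(a_1s_1,s_1,0)\ast(a_2s_2,s_2,0)\ast(a_1s_3,s_3,0)\\
&\phantom{:}=\big(a_1(s_1+s_3)+a_2s_2,\ (s_1+s_3)+s_2,\ \tfrac12(a_1-a_2)s_2(s_1-s_3)\big).
\end{align*}
By \eqref{e:flow}, the point $\Delta_{K^j}(p_0^{-1}\ast p_3)$ is the product of the three elements $(a(v_k)s_k,s_k,0)$. The hypothesis on the slopes thus gives, with a Euclidean error term,
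\begin{equation}\label{e:end} \Delta_{K^j}(p_0^{-1}\ast p_3)=\Phi(K^{-2}n)+O(K^{-2}). \end{equation}

Fix the values of $p_0$ and of the cell $Q:=Q_{j+1}(p_3)$. Consider two paths with these values. Let $n,n'$ be their integer triples, and let $\xi,\xi'\in\R^3$ be the corresponding left hand sides of \eqref{e:end}. Then $|\xi|\lesssim1$ and $d(\xi,\xi')\le2/K$, so \eqref{e:metric} gives $|\xi_1-\xi_1'|+|\xi_2-\xi_2'|\lesssim K^{-1}$. As $|a_1-a_2|\ge1$, the first two coordinates of \eqref{e:end} show that
\[ |n_2-n_2'|+|(n_1+n_3)-(n_1'+n_3')|\lesssim K. \]
So the pair $(n_2,n_1+n_3)$ has $O(K^2)$ possible values.

Suppose that the two paths also share this pair. Then \eqref{e:end} gives the better bound $|\xi_1-\xi_1'|+|\xi_2-\xi_2'|\lesssim K^{-2}$, and so $|\xi_3-\xi_3'|\lesssim K^{-2}$ by \eqref{e:metric}. The third coordinate of \eqref{e:end} now yields
\[ |n_2|\,|n_1-n_1'|\lesssim K^2. \]
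Since $|n_1|,|n_2|\le K^2$, this leaves $O(K^2/(1+|n_2|))$ possibilities for $n_1$, and hence for $n$. Combining the two counts with \eqref{e:middle}, we find
\begin{equation}\label{e:few} H(n\mid p_0,Q)\le2\log K+2D_2+O(1). \end{equation}

\emph{Step 3: comparison.} By \eqref{e:many} and \eqref{e:few},
\[ H(Q\mid p_0)\ge H(n\mid p_0)-H(n\mid p_0,Q)\ge4\log K-3(D_1+D_2)-O(1). \]
In the other direction, $d(p_0,p_3)\lesssim K^{-j}$, so $H(Q_j(p_3)\mid p_0)=O(1)$. Likewise $H(Q_j(p_3)\mid Q)=O(1)$. Since $p_3$ has the law of $p$, it follows that
\[ H(Q\mid p_0)\le H(Q\mid Q_j(p_3))+O(1)=h(j+1)-h(j)+O(1). \]
The last two displays prove \eqref{e:step}.
\end{proof}

To finish, we apply the lemma to a random point in a level set.

\begin{proof}[Proof of Proposition \ref{p:bil}] Fix an integer $N\ge\max\{2,5/\epsilon\}$, and let $K:=\lceil2\delta^{-1/N}\rceil$. Then
\[ K^{-N}\le\delta\le9K^{-2}\quad\text{and}\quad K^4\log(2/\delta)\lesssim_\epsilon\delta^{-\epsilon}. \]
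Split each $\mu_i$ into $O(K^2)$ pieces, on each of which the slope varies by at most $K^{-2}$. By the subadditivity of $s\mapsto s^{q/2}$, it is enough to prove the estimate for each of the $O(K^4)$ pairs of pieces, with $\log(2/\delta)$ in place of $\delta^{-\epsilon}$. By homogeneity, we may thus assume that $\mu_i$ is a probability measure whose slopes lie within $K^{-2}$ of some $a_i\in[-R,R]$, where $|a_1-a_2|\ge1$.

The functions $F_i:=F^\delta_{\mu_i}$ are at most $\delta^{-2}$, and vanish outside a ball $B(0,O(1))$. Summing over dyadic $\lambda\in[1,\delta^{-2}]$, we see that it suffices to prove
\begin{equation}\label{e:weak} |E|\lesssim_N\lambda^{-q}, \end{equation}
where $E$ is the union of the dyadic $\delta$-cubes meeting $\{F_1F_2>\lambda^2\}$. We may assume that $E\ne\emptyset$.

\emph{Step 1: replacing tubes by lines.} The line of slope $a$ through $z=(x,y,t)$ has the parameter
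\[ W(z,a):=\big(a,\ x-ay,\ t-\tfrac12(x-ay)y\big). \]
The map $W$ is Lipschitz on bounded sets, and $W(\gamma_w(y),a(w))=w$. So there is a constant $C_0\sim1$ with the following property: if $w\in[-R,R]^3$ and $T_w^\delta$ meets the dyadic $\delta$-cube containing $z$, then
\begin{equation}\label{e:near} |W(z,a)-w|\le C_0\delta\quad\text{whenever }|a-a(w)|\le\delta. \end{equation}
Define
\[ g_i(w):=\frac{\mu_i(B(w,C_0\delta))}{|B(0,C_0\delta)|}\quad\text{and}\quad G_i(z):=\int_\R g_i(W(z,a))\,da. \]
Then $g_i$ is a bounded probability density, and the slopes in its support lie within $O(K^{-2})$ of $a_i$. If $z$ and $z'$ are in the same dyadic $\delta$-cube, Fubini's theorem and \eqref{e:near} give
\[ G_i(z)\gtrsim\delta^{-3}\cdot\delta\cdot\mu_i(\{w:z'\in T_w^\delta\})=F_i(z'). \]
Hence $G_1G_2\gtrsim\lambda^2$ on $E$. As $G_1,G_2$ are bounded, it also follows that their logarithms are bounded on $E$.

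\emph{Step 2: a random point with two lines.} Choose $p=(x,y,t)$ uniformly in $E$. Given $p$, and for $i=1,2$, draw a slope $a$ with density $g_i(W(p,a))/G_i(p)$, and set $w_i:=W(p,a)$. These random vectors satisfy the hypotheses of Lemma \ref{l:ent}, with a constant $O(1)$ in place of $R$.

The map $(w,s)\mapsto(\gamma_w(s),a(w))$ is a measure preserving bijection of $\R^4$, since for fixed $a$ and $s$ it acts on $(b,c)$ by a shear and a translation. Therefore $(w_i,y)$ has the density
\[ \varphi(w,s)=\frac{g_i(w)}{|E|\,G_i(\gamma_w(s))}\quad\text{on the set }\{(w,s):\gamma_w(s)\in E\}. \]
Fix $m\ge0$, and let $\mathbb{P}_w$ be the conditional law of $y$ given $w_i=w$. Then $e_i(m)=\E\log\big(K^m\mathbb{P}_{w_i}([y]_m)\big)$, and
\[ \psi(w,s):=g_i(w)K^m\mathbb{P}_w([s]_m) \]
is another probability density on $\R^4$. By Jensen's inequality,
\[ e_i(m)+\E\log\big(|E|\,G_i(p)\big)=\E\log\frac{\psi(w_i,y)}{\varphi(w_i,y)}\le\log\int\psi=0. \]
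Adding the cases $i=1,2$, and using $G_1G_2\gtrsim\lambda^2$ on $E$, we get
\begin{equation}\label{e:def} e(m)\le-2\log(\lambda|E|)+O(1),\qquad m\ge0. \end{equation}

\emph{Step 3: conclusion.} By \eqref{e:metric} and $K^{-N}\le\delta$, the $N$-cells which meet $E$ lie in the Euclidean $O(\delta)$-neighbourhood of $E$. This neighbourhood has measure $O(|E|)$, because $E$ is a union of $\delta$-cubes. So $Q_N(p)$ takes $O(K^{4N}|E|)$ values. Lemma \ref{l:ent} and \eqref{e:def} now give
\[ 4N\log K+\log|E|+O(1)\ge H(Q_N(p))\ge4N\log K+12\log(\lambda|E|)-O(N). \]
Thus $\lambda^{12}|E|^{11}\lesssim_N1$, which is \eqref{e:weak}.
\end{proof}

\end{document}
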